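\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\title{$O(1/\varepsilon^2)$ Random Vertices Suffice\\ to Estimate the Value of a Dense Ordering $k$-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Opt}{\text{\sc Opt}}
\newcommand{\Alg}{\text{\sc Alg}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{value}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
We determine the sample complexity of dense ordering constraint satisfaction problems.
For every ordering $k$-CSP on a vertex set $V$, a random set $S$ of $q$ vertices satisfies
$$\E\,|\opt(S)-\opt(V)|\leq O_k(1/\sqrt{q}),$$
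where $\opt$ is the optimal value of the induced instance divided by its number of $k$-subsets.
Hence $\Theta_k(\eps^{-2})$ vertices are necessary and sufficient for additive error $\eps$.
The result covers Maximum Acyclic Subgraph, Feedback Arc Set in Tournaments, and Betweenness.

Bei and Wu (2026) recently proved such a bound for CSPs over an alphabet of fixed size. Ordering problems
need an alphabet that grows with $1/\eps$. Our proof also applies to large alphabets,
where it reduces the dependence on the alphabet size in their bound from polynomial to polylogarithmic.
\end{abstract}

\section{Introduction}
\textbf{Overview.}
In this paper, we ask how many vertices of an ordering problem one has to see in order to estimate its optimal
value. We begin with what is known for ordinary constraint satisfaction problems.

In a $k$-CSP, there are $n$ variables over an alphabet of size $D$. Every set of $k$ variables carries a payoff function with values in
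$[0,1]$. We want to estimate the optimal value within $\eps n^k$, which is meaningful when the instance is dense.
The obvious method is to pick $q$ random variables, solve the induced instance, and rescale.
This estimate is biased upwards, since the solution is chosen after the sample is known. The question is how fast the bias decays.

Goldreich, Goldwasser and Ron (1998) showed that for Max Cut it suffices to take $q$ polynomial in $1/\eps$.
Alon, Fernandez de la Vega, Kannan and Karpinski (2003) obtained $q=O_k(\eps^{-4}\log (1/\eps))$ for all boolean $k$-CSPs.
Rudelson and Vershynin (2007) and Mathieu and Schudy (2008) removed the logarithm for Max Cut.
Very recently, Bei and Wu (2026) proved the bound $q=O_k(D^k\eps^{-2})$, which is optimal for fixed $k$ and $D$.
The subsampling theorem of Barak, Hardt, Holenstein and Steurer (2011) depends only polylogarithmically on $D$, but has a larger power of $1/\eps$.

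In an \emph{ordering} $k$-CSP, a solution is a linear order of the vertices, and each payoff depends on the relative order of $k$ vertices.
For $k=2$, this includes Maximum Acyclic Subgraph, Feedback Arc Set in Tournaments, and Kemeny rank aggregation.
For $k=3$, it includes Betweenness. Arora, Frieze and Kaplan (2002) and Frieze and Kannan (1999) gave additive approximation schemes for
dense ordering problems. Bender and Ron (2002) showed that acyclicity of dense digraphs can be tested on a small sample.

The usual way to estimate the value of an ordering CSP is to replace the ordering with an assignment of the vertices to $D$ buckets.
This changes the value by $O_k(n^k/D)$, so we need $D\approx 1/\eps$. The CSP bound of Bei and Wu then gives $q=O_k(\eps^{-(k+2)})$.
Other encodings of the buckets can lower this exponent. To our knowledge, however, the optimal sample size was not known even for tournaments.

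\textbf{Our results.} Let $\opt(S)\in[0,1]$ be the normalized optimal value of the instance induced on $S$. We prove that
for every ordering $k$-CSP and a random set $S$ of $q$ vertices,
\begin{equation}\label{eq:main}
\E\,|\opt(S)-\opt(V)|\leq O_k(1/\sqrt q).
\end{equation}
Thus $O_k(\eps^{-2})$ vertices suffice. No algorithm can examine asymptotically fewer vertices, even for tournaments.
Our algorithm reads only $O_k(\eps^{-4})$ constraints, whatever the arity. For $k\geq 3$, this is optimal among nonadaptive algorithms.
For ordinary $k$-CSPs, the same proof gives $q=O_k(\eps^{-2}\log^3 D)$.

\textbf{Techniques.} Following Bei and Wu (2026), we compare an instance with a random half of it, and bound the bias by the
fluctuation of a sum of best-response values. Our proof of this step is a local search argument. We gradually erase the optimal ordering of the half,
while inserting every vertex at its best position. This is a fractional form of the greedy hybrid argument of Mathieu and Schudy (2008).
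We then describe positions by nested buckets. Buckets were used for ordering problems by Charikar, Makarychev and Makarychev (2007) and
Guruswami, H{\aa}stad, Manokaran, Raghavendra and Charikar (2011). Makarychev (2013) used them to analyze the best insertion of a single vertex.

What remains is to bound the Rademacher complexity of maxima of many linear functions on $m$ points. Vector contraction (Maurer 2016) pays for
every function in the maximum. Covering arguments (Foster and Rakhlin 2019) pay for each of the $\log m$ scales of accuracy.
Our main technical result, Theorem~\ref{thm:max}, pays only the logarithm of the number of functions, and nothing for the number of scales.

Its proof combines several known ideas. We chain with mutual information (Asadi, Abbe and Verd\'u 2018). We make a distribution concentrated by
revealing a small amount of information (Eldan 2020). We use convexity to make all scales share one budget, as in
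the ellipsoid theorem (Talagrand 2014; van Handel 2018). Finally, we relate least squares errors to Gaussian width (Chatterjee 2014; Zadik 2026).

\section{Preliminaries}
An ordering $k$-CSP, $k\geq 2$, is given by a set $V$ of $n\geq k$ vertices and a payoff $C_e(\pi)\in[0,1]$ for every $k$-subset $e\subset V$.
The payoff is determined by the restriction of the ordering $\pi$ to $e$. Missing constraints have payoff $0$. For $S\subset V$, let
$$\Opt(S)=\max_\pi\sum_{e\subset S}C_e(\pi),\qquad\text{and, if } |S|\geq k,\qquad \opt(S)=\Opt(S)\Big/\binom{|S|}{k}.$$
A query to $e$ returns the table of $C_e$. An algorithm \emph{examines} a vertex if the vertex belongs to one of its queries.
Constants hidden in $O(\cdot)$ are absolute, and those in $O_k(\cdot)$ depend only on $k$. Information is measured in nats.

\section{Algorithm}

\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Sampling Algorithm}

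\medskip
\textbf{Input:} query access to an ordering $k$-CSP on $V$, and an integer $q\geq k$.

\textbf{Output:} an estimate of $\opt(V)$.
\begin{enumerate}
\item Pick a uniformly random set $S\subset V$ of size $\min(q,n)$.
\item Query $N=q^2$ independent uniformly random $k$-subsets $e_1,\dots,e_N$ of $S$.
\item Return $\Alg=\max_\pi \frac1N\sum_{t=1}^N C_{e_t}(\pi)$, where $\pi$ ranges over the orderings of $S$.
\end{enumerate}}}

\begin{theorem}\label{thm:main}
For every ordering $k$-CSP and every $q\geq k$,
$$\E\,|\opt(S)-\opt(V)|\leq O_k(1/\sqrt q)\qquad\text{and}\qquad \E\,|\Alg-\opt(V)|\leq O_k(1/\sqrt q).$$
\end{theorem}
\begin{remark}
By Markov's inequality, some $q=O_k(\eps^{-2})$ gives error at most $\eps$ with probability $2/3$.
Step 3 can be done by exhaustive search, in time $2^{O_k(q\log q)}$.
\end{remark}

\begin{proof}
I. We first consider one halving step. Take an instance on $[m]=\{1,\dots,m\}$ and independent uniform signs $\xi_1,\dots,\xi_m$.
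Let $H=\{i:\xi_i=1\}$. In parts I and II, we show that
\begin{equation}\label{eq:half}
2^k\,\E\,\Opt(H)\leq \Opt([m])+O_k(m^{k-1/2}).
\end{equation}

A \emph{weighted ordering} $\omega$ is a finite sequence of items. Each item $u$ is a copy of a vertex and has a weight $\omega(u)>0$.
The copies of each vertex have total weight at most $2$. Any $k$ items that are copies of distinct vertices define an ordering of these vertices,
and hence a payoff. Let $\val(\omega)$ be the sum of all such payoffs, each multiplied by the product of the $k$ weights.

If we insert a new copy of $i$ into a gap of the sequence (possibly at an end), the value grows in proportion to the weight of the copy.
Call the coefficient the \emph{gain} of $i$ in this gap. Let $g_i(\omega)$ be the largest gain of $i$ over all gaps, and let
$$\Delta=\sup_\omega\sum_{i=1}^m\xi_i\,g_i(\omega).$$

Start with an optimal ordering of $H$, and give each of these original items weight $2$. The value is $2^k\Opt(H)$.
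Now perform $L$ rounds. In a round that starts at $\omega$, insert for every $i\in[m]$ a copy of weight $1/L$ into its best gap of $\omega$,
and lower the weight of every original item by $2/L$. New copies in the same gap are ordered arbitrarily, and items of weight $0$ are deleted.
The total weight of each vertex stays at most $2$.

The value is a multilinear polynomial in the weights. Its derivative in the weight of the original copy of $i$ is the gain of $i$ in an adjacent gap,
which is at most $g_i(\omega)$. So a round changes the value by at least
$$\frac1L\sum_{i\in[m]}g_i(\omega)-\frac2L\sum_{i\in H}g_i(\omega)-O_{m,k}(L^{-2})\geq-\frac{\Delta}{L}-O_{m,k}(L^{-2}).$$
After the last round, every vertex has total weight $1$. Independently for each vertex, keep one copy, chosen with probability equal to its weight.
The expected payoff of the resulting ordering is the final value. Hence the final value is at most $\Opt([m])$. Letting $L\to\infty$, we get
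\begin{equation}\label{eq:insert}
2^k\Opt(H)\leq\Opt([m])+\Delta.
\end{equation}

\medskip
II. We now bound $\E\Delta$. Place the items of $\omega$ on $[0,1]$ from left to right, starting at $0$. Item $u$ occupies an
interval $J_u$ of length $\omega(u)/(2m)$. The gaps correspond to the endpoints of these intervals.

For $j=(j_1,\dots,j_{k-1})\in[m]^{k-1}$ and $0\leq l\leq k-1$, let $c_l(i,j)$ be the payoff of the ordering
$(j_1,\dots,j_l,i,j_{l+1},\dots,j_{k-1})$. Put $c_l(i,j)=0$ if these vertices are not distinct.
Let $\Omega=[m]^{k-1}\times[k-1]$, and let $\ip{f}{f'}=\E_\Omega[ff']$, where $\E_\Omega$ is the average over $\Omega$.
For a vertex $i$ and an interval $I\subset[0,1]$, define functions on $\Omega$ by
$$x_i(j,l)=c_l(i,j)-c_{l-1}(i,j),\qquad
w_I(j,l)=\sum_{u_1<\dots<u_{k-1}}\frac{|J_{u_l}\cap I|}{|J_{u_l}|}\prod_{t=1}^{k-1}\frac{\omega(u_t)}{2}.$$
The sum is over increasing sequences of items in which $u_t$ is a copy of $j_t$ for all $t$. We have $|x_i|\leq1$ and $0\leq w_I\leq 1$.
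The total weight is at most $2m$, and $\sum_u\omega(u)|J_u\cap I|/|J_u|\leq 2m|I|$. Therefore $\E_\Omega w_I\leq|I|$.

By telescoping, the gain of $i$ in the gap at the point $p$ equals
$$g_i^0(\omega)+(k-1)(2m)^{k-1}\ip{x_i}{w_{[0,p)}},$$
where $g_i^0(\omega)$ is the gain in the leftmost gap. This expression is linear in $p$ between consecutive gaps, and constant after the last gap.
So $g_i(\omega)$ is its maximum over all $p\in[0,1]$.

The first term is a combination of the numbers $c_0(i,j)$. The coefficients lie in $[0,2^{k-1}]$ and do not depend on $i$. Thus
$$\E\sup_\omega\sum_i\xi_ig_i^0(\omega)\leq 2^{k-1}\sum_j\E\Big|\sum_i\xi_ic_0(i,j)\Big|\leq(2m)^{k-1}\sqrt m.$$

For the second term, let $h=\lceil\log_2m\rceil$. The function $p\mapsto\ip{x_i}{w_{[0,p)}}$ is $1$-Lipschitz.
So its maximum changes by at most $1/m$ if we allow only those $p<1$ that are multiples of $2^{-h}$.
For such $p$, the interval $[0,p)$ is a disjoint union of dyadic intervals, at most one of each length $2^{-d}$, $1\leq d\leq h$.

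We apply Theorem~\ref{thm:max} from Section~\ref{sec:max}, with one layer for each $d$. Let $W_d$ be the set of all families $w=(w_I)$ of functions on $\Omega$,
indexed by the dyadic intervals of length $2^{-d}$, such that $0\leq w_I\leq1$ and $\E_\Omega w_I\leq2^{-d}$.
The inner product of two families is the sum of the inner products of their blocks. Let
$$\theta_d=\sqrt{d\,2^{-d}},\qquad K_d=2^{d+1},\qquad \varphi_d(w)=1+\frac1d\sum_I\E_\Omega[w_I\ln w_I].$$
The set $A_d$ consists of the $2^d$ intervals and an empty option. The vector $x_{i,I}$ equals $x_i/\theta_d$ in block $I$ and $0$ in the other blocks.
The vector of the empty option is $0$. Condition (b) of the theorem is immediate.

By Jensen's inequality, $0\leq\E_\Omega[w_I\ln(1/w_I)]\leq d\,2^{-d}$, so $\varphi_d$ takes values in $[0,1]$.
At a point with positive coordinates, the second derivative of $\varphi_d$ in a direction $\delta$ is, for each $I$, at least
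$$\frac1d\,\E_\Omega\Big[\frac{\delta_I^2}{w_I}\Big]\geq\frac{(\E_\Omega|\delta_I|)^2}{d\;\E_\Omega w_I}\geq\ip{x_{i,I}}{\delta}^2.$$
By continuity, this gives condition (a). The theorem now yields
$$\E\sup_\omega\sum_i\xi_i\max_p\ip{x_i}{w_{[0,p)}}\leq1+O(\sqrt m)\sum_{d\geq1}d^{5/2}\,2^{-d/2}=O(\sqrt m).$$
Hence $\E\Delta=O_k(m^{k-1/2})$, and (\ref{eq:half}) follows from (\ref{eq:insert}).

\medskip
III. We pass from halving to a sample of size $q$. If $q\geq n$, then $S=V$, so assume that $q<n$.
For $k\leq t\leq n$, let $F(t)$ be the expected value of $\opt$ on a random $t$-subset of $V$.
The function $F$ is nonincreasing, because restricting an ordering to a random subset preserves its expected normalized payoff.

We may assume that $q$ is larger than a constant depending on $k$. Let $m=\min(n,\lfloor4q/3\rfloor)$, and apply (\ref{eq:half}) to a random $m$-subset of $V$.
Since $\binom mt\binom tk=\binom mk\binom{m-k}{t-k}$, dividing by $\binom mk$ gives
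$$\E F(k+X)\leq F(m)+O_k(1/\sqrt q),\qquad X\sim\mathrm{Binomial}(m-k,1/2).$$
By Chebyshev's inequality, $\Pr(k+X>q)=O_k(1/q)$. Thus $F(q)\leq F(m)+O_k(1/\sqrt q)$.
We repeat this step with $m$ in place of $q$ until we reach $n$. The errors decrease geometrically, so
$$0\leq\E\opt(S)-\opt(V)=F(q)-F(n)\leq O_k(1/\sqrt q).$$
Exchanging one vertex of $S$ changes $\opt(S)$ by at most $k/q$. So the martingale that exposes the vertices of $S$ one by one has increments at most $k/q$,
and $\Var(\opt(S))\leq k^2/q$. This proves the first inequality of the theorem.

\medskip
IV. Finally, fix $S$ and let $r=|S|\leq q$. Given an ordering $\pi$ of $S$ and $0\leq d\leq\lceil\log_2r\rceil$, put the vertex in position
$t\in\{0,\dots,r-1\}$ into bucket $\lfloor2^dt/r\rfloor$. Let $f_{\pi,d}(e)=C_e(\pi)$ if the vertices of $e$ lie in distinct buckets, and $f_{\pi,d}(e)=0$ otherwise.
Then $C_e(\pi)=\sum_{d\geq1}(f_{\pi,d}(e)-f_{\pi,d-1}(e))$.

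The $d$-th difference takes values in $[0,1]$, and it is nonzero on an $O_k(2^{-d})$ fraction of the sets $e$.
It is determined by the assignment to $2^d$ buckets, so it is one of at most $2^{dq}$ functions. By Bernstein's inequality and the union bound,
$$\E\,|\Alg-\opt(S)|\leq\sum_{d=1}^{\lceil\log_2r\rceil}O_k\Big(\sqrt{\frac{2^{-d}\,dq}{N}}+\frac{dq}{N}\Big)=O_k(1/\sqrt q).\qedhere$$
\end{proof}

The matching lower bounds are simple.

\begin{theorem}\label{thm:lower}
Let $\eps$ be sufficiently small, and let $n$ be sufficiently large in terms of $\eps$ and $k$. Suppose that an algorithm estimates $\opt(V)$ within $\eps$,
with probability $2/3$, on every ordering $k$-CSP with $n$ vertices. Then it examines $\Omega(\eps^{-2})$ vertices in the worst case.
For $k=2$, this holds even for Maximum Acyclic Subgraph in tournaments. If $k\geq3$ and the algorithm is nonadaptive, then it makes $\Omega_k(\eps^{-4})$ queries.
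\end{theorem}
\begin{proof}
Mark each vertex of $[n]$ independently with probability $p$. Orient the pairs of marked vertices in increasing order, and orient all other pairs by fair coins.
By Hoeffding's inequality and a union bound over the $n!$ orderings, the tournament has $\opt=(1+p^2)/2+o(1)$ with probability $1-o(1)$.
The limits for $p=1/2$ and $p=1/2+6\eps$ differ by at least $3\eps$. So the algorithm distinguishes these two cases with probability $2/3-o(1)$.
Its run can be simulated with one toss of a $p$-biased coin for each examined vertex. Distinguishing the two coins takes $\Omega(\eps^{-2})$ tosses.

For queries, we use a theorem of Bei and Wu (2026). There are constants $c,C>0$ such that, for $\eps\leq1/64$ and $m\geq C\eps^{-2}$,
every nonadaptive algorithm that estimates the maximum cut of $m$-vertex graphs within $\eps m^2$, with probability $2/3$, makes at least $c\eps^{-4}$ edge queries.
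Given a graph $G$ on $m=\lfloor n/2\rfloor$ vertices, add $n-m$ new vertices. For each edge $uv$ and each new vertex $z$, pay $1$ if $z$ lies between $u$ and $v$.
Each new vertex earns the size of a cut, and all of them can be placed at a maximum cut. So $\Opt$ is $n-m$ times the maximum cut of $G$.
A query to this instance costs at most one edge query, and error $\eps$ in $\opt$ gives error $O(\eps m^2)$ for the cut.

To raise the arity to $k$ in either construction, let $C_e$ be the average of the payoffs inside $e$. This preserves $\opt$.
\end{proof}

\section{Theorem~\ref{thm:max}}\label{sec:max}
\begin{theorem}\label{thm:max}
For $d=1,\dots,h$, let $W_d$ be a compact convex subset of a finite-dimensional Euclidean space, let $\varphi_d:W_d\to[0,1]$ be continuous, and let $\theta_d\geq0$ and $K_d\geq3$.
Let $A_1,\dots,A_h$ be disjoint finite sets. For $i\in[m]$ and $a\in A_d$, let $x_{i,a}$ be a vector in the space of $W_d$. Assume that for all $d$, $i$ and $a\in A_d$:
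\begin{enumerate}
\item[(a)] the function $u\mapsto\varphi_d(u)-\frac12\ip{x_{i,a}}{u}^2$ is convex on $W_d$;
\item[(b)] $|A_d|\leq K_d$, $\|x_{i,a}\|\leq K_d$, and $\|u\|\leq K_d$ for all $u\in W_d$.
\end{enumerate}
For a nonempty set $\mathcal A\subset A_1\times\dots\times A_h$ and $w\in W_1\times\dots\times W_h$, let
$$\Phi_i(w)=\max_{(a_1,\dots,a_h)\in\mathcal A}\;\sum_{d=1}^h\theta_d\ip{x_{i,a_d}}{w_d}.$$
Then, for independent uniform signs $\xi_1,\dots,\xi_m$,
$$\E\max_w\sum_{i=1}^m\xi_i\Phi_i(w)\leq O(\sqrt m)\sum_{d=1}^hd\,\theta_d\ln K_d.$$
\end{theorem}
\begin{remark}
In the proof of Theorem~\ref{thm:main}, the tuples in $\mathcal A$ are the dyadic decompositions of the intervals $[0,p)$.
Condition (a) sets the scale of each layer. The crude bounds in (b) enter only through $\ln K_d$.
\end{remark}

\begin{proof}
For each $\xi$, fix a maximizer $w=w(\xi)$. For each $i$, fix a tuple $(a^*_{i,1},\dots,a^*_{i,h})$ that attains $\Phi_i(w)$.
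Write $v_{i,a}=\ip{x_{i,a}}{w_d}$ for $a\in A_d$, and $\Phi=(\Phi_1(w),\dots,\Phi_m(w))$. All of these are functions of $\xi$.

The plan is as follows. An observer learns about $w$ in stages, and each stage doubles the accuracy. We show that the observer learns $\Phi$ quickly,
but gets little information about $\xi$. This is possible only if $\Phi$ and $\xi$ have small correlation.

Let $\calF_s$ be the $\sigma$-algebra of the observations made in stages $1,\dots,s$, with $\calF_0$ trivial.
We write $\E_s$, $\Pr_s$ and $\Var_s$ for conditioning on $\calF_s$. Let $\calI_s$ be the mutual information between $\xi$ and $\calF_s$.

In parts I--IV, we usually work in one layer $d$ and omit its index. There $w$ means $w_d$, and sums over $(i,a)$ range over $[m]\times A_d$. Put
$$\ell=\ln K,\qquad\lambda=\sqrt{m\ell},\qquad\sigma_s=4d\cdot2^{-s},\qquad\tau_s=\frac1{\lambda\sigma_s^2}.$$
Define weights $\beta_{-1}(i,a)=0$ and, for $s\geq0$,
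$$\beta_s(i,a)=\max\Big\{\frac1K,\;\max_{0\leq t\leq s}{\Pr}_t(a_i^*=a)\Big\}.$$
By Doob's maximal inequality, $\Pr(\beta_s(i,a)\geq z)\leq\Pr(a_i^*=a)/z$ for $z>1/K$.
Integrating over $z$ gives $\E\beta_s(i,a)\leq1/K+\ell\Pr(a_i^*=a)$. So, whatever the observations are,
\begin{equation}\label{eq:mass}
\E\sum_{i,a}\beta_s(i,a)\leq2m\ell\qquad\text{for all }s.
\end{equation}

\medskip
I. We describe the stages. The operator $\frac1m\sum_{i,a}x_{i,a}x_{i,a}^{\mathsf T}$ has trace at most $K^3$.
Let $b_j$ be an orthonormal basis of its eigenvectors, with eigenvalues $\mu_j$. At stage $s$, call $j$ \emph{high} if $\mu_j>K^5\sigma_s^2$,
\emph{low} if $\mu_j<K^{-5}\sigma_s^2$, and \emph{middle} otherwise. Every vector splits accordingly as $x=x^{\rm hi}+x^{\rm mid}+x^{\rm lo}$.

The \emph{test vectors} of stage $s$ are the vectors $\pm x_{i,a}$, together with the nonzero vectors $\pm x_{i,a}^{\rm mid}$ rescaled to length $1/K$.
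Let $\psi(u)=\varphi(u)+\|u\|^2/(2K^2)$. Then $0\leq\psi\leq3/2$ on $W$, and $\psi(u)-\frac12\ip yu^2$ is convex for every test vector $y$.

Stage $s\geq1$ has two steps.
\begin{enumerate}
\item In every layer, and for all $(i,a)$, reveal $\tau_s\sqrt{\beta_{s-1}(i,a)}\,v_{i,a}+\gamma_{s,i,a}$. Here the $\gamma_{s,i,a}$ are fresh independent standard Gaussians.
\item Consider the distribution of $\xi$ conditioned on everything revealed so far, and let $\hat w$ be the conditional mean of $w$.
Suppose that in some layer there are a test vector $y$ and a possible value $z>0$ of $\ip y{w-\hat w}$ such that the event $\ip y{w-\hat w}\geq z$ has conditional probability
$$p>\exp(1-z^2/\sigma_s^2).$$
Then take the first such event in a fixed order, and reveal whether it occurs. We call this a \emph{cut}. Repeat until no cut is available in any layer.
\end{enumerate}
Every cut has $0<p<1$, so it shrinks the support of $\xi$. Hence step 2 terminates. At its end,
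$\Pr_s(\ip y{w-\E_sw}\geq z)\leq\exp(1-z^2/\sigma_s^2)$ for all $z>0$ and all test vectors $y$.
This also holds for $s=0$, since midpoint convexity gives $\ip y{u-u'}^2\leq12<\sigma_0^2$ for $u,u'\in W$.
Integrating the tail, we get for all $s\geq0$ and all test vectors $y$ of stage $s$,
\begin{equation}\label{eq:subg}
\E_s\exp\Big(\frac{\ip y{w-\E_sw}^2}{2\sigma_s^2}\Big)\leq1+2e.
\end{equation}
In particular, $\Var_sv_{i,a}=O(\sigma_s^2)$.

\medskip
II. We bound the weighted variance $P_s=\E\sum_{i,a}\beta_s(i,a)\Var_sv_{i,a}$. We claim that
\begin{equation}\label{eq:P}
\sum_{s\geq0}P_s/\sigma_s^2=O(m\ell).
\end{equation}

We need the following fact. Suppose that $\Gamma$ is continuous and $\Gamma(u)+\frac\lambda2\ip xu^2$ is concave on $W$.
If $u_0$ maximizes $\Gamma$, then $\Gamma(u)\leq\Gamma(u_0)-\frac\lambda2\ip x{u-u_0}^2$ for all $u\in W$. Hence, for fixed $w$ and a random variable $\zeta$ of mean zero,
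\begin{equation}\label{eq:smooth}
\E\max_{u\in W}\big(\Gamma(u)+\zeta\ip x{u-w}\big)\leq\max_{u\in W}\Gamma(u)+\frac{\E\zeta^2}{2\lambda}.
\end{equation}

For the analysis only, take independent standard Brownian motions $B_{i,a}$, independent of $\xi$ and of all observations. For $s\geq0$, let
\begin{align*}
Q_s(u)&=\sum_{i,a}\beta_{s-1}(i,a)\ip{x_{i,a}}{u-w}^2,\\
f_s(\tau)&=\max_{u\in W}\Big(\sum_{i,a}B_{i,a}(\beta_{s-1}(i,a))\ip{x_{i,a}}{u-w}-\frac\tau2Q_s(u)-\lambda\varphi(u)\Big).
\end{align*}
We have $f_0(\tau_0)\leq0$. Taking $u=w$ shows that $f_s(\tau)\geq-\lambda$.

Let $s\geq1$, and let $u_s$ attain $f_s(\tau_s)$. Since $\tau_{s-1}=\tau_s/4$,
$$f_s(\tau_s)+\tfrac38\,\tau_sQ_s(u_s)\leq f_s(\tau_{s-1}).$$
Now condition on $\xi$ and on all observations, so that $w$ and the weights are fixed. Replacing $Q_s$ with $Q_{s-1}\leq Q_s$ can only increase $f_s(\tau_{s-1})$.
The resulting objective differs from that of $f_{s-1}(\tau_{s-1})$ by independent Brownian increments. We remove them one at a time, using (\ref{eq:smooth}) and condition (a). This gives
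$$\E f_s(\tau_{s-1})\leq\E f_{s-1}(\tau_{s-1})+\frac1{2\lambda}\,\E\sum_{i,a}\big(\beta_{s-1}(i,a)-\beta_{s-2}(i,a)\big).$$
Summing the last two inequalities over $s$ and using (\ref{eq:mass}), we obtain
$$\frac38\sum_{s\geq1}\tau_s\,\E Q_s(u_s)\leq\lambda+\frac{m\ell}\lambda=2\lambda,\qquad\text{that is,}\qquad\sum_{s\geq1}\frac{\E Q_s(u_s)}{\sigma_s^2}\leq\frac{16}3\,m\ell.$$

Expand $Q_s$ in the objective of $f_s(\tau_s)$. Up to a term that does not depend on $u$, this objective is determined by $\calF_{s-1}$ and the numbers
$$\tau_s\beta_{s-1}(i,a)\,v_{i,a}+B_{i,a}(\beta_{s-1}(i,a)).$$
So the same is true of the values $\ip{x_{i,a}}{u_s}$, which are unique by (a). Given $\xi$ and $\calF_{s-1}$, these numbers have the same distribution as the observations of step 1,
multiplied by $\sqrt{\beta_{s-1}(i,a)}$. Thus there are $\calF_s$-measurable estimates of the $v_{i,a}$ whose expected squared error, weighted by $\beta_{s-1}$, equals $\E Q_s(u_s)$.
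The conditional means are at least as good. Therefore
$$P_s\leq\E Q_s(u_s)+O(\sigma_s^2)\;\E\sum_{i,a}\big(\beta_s(i,a)-\beta_{s-1}(i,a)\big).$$
For $s=0$, this holds without the first term. Summing over $s$ and using (\ref{eq:mass}) again proves (\ref{eq:P}).

\medskip
III. We bound the information. We claim that
\begin{equation}\label{eq:info}
\sum_{s\geq1}4^{-s}\,\calI_s=O(1).
\end{equation}
By the chain rule, we may add up the information carried by the successive observations.

A random vector observed in standard Gaussian noise carries information at most half the sum of the variances of its coordinates.
So we may charge $\frac12\tau_s^2P_{s-1}$ to layer $d$ for step 1 of stage $s$. By (\ref{eq:P}),
$$\sum_{s\geq1}\sigma_s^2\,\tau_s^2P_{s-1}=\frac1{m\ell}\sum_{s\geq1}\frac{P_{s-1}}{\sigma_s^2}=O(1).$$

A cut carries information at most $p\ln(e/p)<pz^2/\sigma_s^2$. Let $\hat w'$ be the conditional mean after the cut.
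Since $\psi(u)-\frac12\ip yu^2$ is convex, we have, conditionally on the past,
$$\E\psi(\hat w')-\psi(\hat w)\geq\tfrac12\,\E\ip y{\hat w'-\hat w}^2\geq\tfrac12\,pz^2.$$
No observation, in any layer, decreases the expectation of $\psi(\hat w)$, and $0\leq\psi\leq3/2$.
Hence the information carried by the cuts of layer $d$ in stage $s$, multiplied by $\sigma_s^2$ and summed over $s$, is at most $3$.

Recall that $\sigma_s^2=16d^2\,4^{-s}$. Summing over the layers, we get
$\sum_s4^{-s}(\calI_s-\calI_{s-1})\leq\sum_dO(d^{-2})=O(1)$. Since $\calI_0=0$, this implies (\ref{eq:info}).

\medskip
IV. Next we bound the error at the selected options $a_i^*$, which may be correlated with the errors. Let
$R_s=\E\sum_{i,a}\mathbf 1(a_i^*=a)\,(v_{i,a}-\E_sv_{i,a})^2$. We claim that
\begin{equation}\label{eq:R}
\sum_{s\geq0}R_s/\sigma_s^2=O(m\ell^2).
\end{equation}
Put
$$\delta_s=\E_{s+1}w-\E_sw,\qquad U_s(i,a)=\frac{\ip{x_{i,a}}{\delta_s}}{\sigma_s},\qquad Z_s=\E\sum_iU_s(i,a_i^*)^2.$$
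Since $\Var_sv_{i,a}\to0$, we have $v_{i,a}-\E_sv_{i,a}=\sum_{t\geq s}\sigma_tU_t(i,a)$.
So $\sqrt{R_s}/\sigma_s\leq\sum_{t\geq s}2^{s-t}\sqrt{Z_t}$, and hence $\sum_sR_s/\sigma_s^2\leq4\sum_sZ_s$.

The variable $U_s(i,a)$ is $\calF_{s+1}$-measurable. Thus $Z_s\leq\E\sum_{i,a}\beta_{s+1}(i,a)U_s(i,a)^2$.
Let $\kappa=\sqrt{48\ell}$. Omitting $(i,a)$, we have
$$\beta_{s+1}U_s^2\leq\beta_sU_s^2+\kappa^2(\beta_{s+1}-\beta_s)+U_s^2\,\mathbf 1(|U_s|>\kappa).$$
Take expectations and sum over $s$, $i$ and $a$. The first term gives $O(m\ell)$ by (\ref{eq:P}), since $\E_sU_s^2\leq\Var_s(v_{i,a})/\sigma_s^2$.
The second term gives $O(m\ell^2)$ by (\ref{eq:mass}). So it suffices to show that
\begin{equation}\label{eq:tail}
\sum_{s\geq0}\sum_{i,a}\E\big[U_s^2\,\mathbf 1(|U_s|>\kappa)\big]=O(m).
\end{equation}

The bound (\ref{eq:subg}) alone is not enough here, because it gives the same estimate at every stage.
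Write $U_s=U_s^{\rm hi}+U_s^{\rm mid}+U_s^{\rm lo}$, according to the splitting of $x_{i,a}$ at stage $s$. Martingale increments are orthogonal, so
$$\sum_s\sum_{i,a}\E(U_s^{\rm lo})^2\leq\frac m{K^5}\sum_s\E\|\delta_s\|^2\leq\frac m{K^3}.$$

There are no high indices at stage $0$. At stage $s\geq1$, step 1 gives values $\tilde v_{i,a}$ that differ from $v_{i,a}$ by
conditionally independent centered noises of variance at most $K/\tau_s^2$. For a high index $j$, the estimate
$(m\mu_j)^{-1}\sum_{i,a}\ip{x_{i,a}}{b_j}\,\tilde v_{i,a}$ of $\ip{b_j}w$ is unbiased. Its mean squared error is at most $K/(\tau_s^2m\mu_j)=K\ell\sigma_s^4/\mu_j$.
This also bounds $\E\ip{b_j}{\delta_s}^2$. Therefore
$$\sum_s\sum_{i,a}\E(U_s^{\rm hi})^2=\sum_s\frac m{\sigma_s^2}\sum_{j\text{ high}}\mu_j\,\E\ip{b_j}{\delta_s}^2
\leq mK\ell\sum_j\;\sum_{s:\,\sigma_s^2<\mu_j/K^5}\sigma_s^2=O(m).$$

For the middle part, fix $(i,a)$, and let $\nu_s=K\|x_{i,a}^{\rm mid}\|$ at stage $s$. Each index $j$ is middle at $O(\ell)$ stages. So
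$\sum_s\nu_s^2=O(K^4\ell)=O(K^5)$. By (\ref{eq:subg}) and Jensen's inequality,
$$\E\big[U_s^2\,\mathbf 1(|U_s|>\kappa)\big]=O(e^{-\kappa^2/4})=O(K^{-12}),\qquad\E(U_s^{\rm mid})^4=O(\nu_s^4).$$
There are $O(K^{11})$ stages with $\nu_s>K^{-3}$. By the first estimate, they contribute $O(1/K)$ to (\ref{eq:tail}).
At the other stages, we use
$$U_s^2\,\mathbf 1(|U_s|>\kappa)\leq4(U_s^{\rm hi}+U_s^{\rm lo})^2+4(U_s^{\rm mid})^4.$$
This holds because, if $|U_s|>\kappa$, then either $|U_s^{\rm hi}+U_s^{\rm lo}|\geq|U_s|/2$ or $|U_s^{\rm mid}|\geq|U_s|/2\geq1$.
At these stages, the fourth moments add up to $O(K^{-6}\sum_s\nu_s^2)=O(1/K)$. There are at most $mK$ pairs $(i,a)$, and the high and low parts
were bounded above. This proves (\ref{eq:tail}), and hence (\ref{eq:R}).

\medskip
V. We restore the index $d$ and finish the proof. Let $w'$ be a conditionally independent copy of $w$ given $\calF_s$, and let $v'_{i,a}$ be the corresponding values.
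The tuple that is optimal for $w$ is also available for $w'$. Hence
$$\Var_s\Phi_i(w)=\E_s\big(\Phi_i(w)-\Phi_i(w')\big)_+^2\leq\E_s\Big(\sum_d\theta_d\big(v_{i,a^*_{i,d}}-v'_{i,a^*_{i,d}}\big)\Big)^2.$$
Center both $v_{i,a}$ and $v'_{i,a}$ at $\E_sv_{i,a}$. In layer $d$, the terms with $v$ have total second moment $R_{s,d}$.
The terms with $v'$ have total second moment $\E\sum_{i,a}\Pr_s(a^*_{i,d}=a)\Var_sv_{i,a}\leq P_{s,d}$. By the triangle inequality,
$$\eta_s:=\big(\E\|\Phi-\E_s\Phi\|^2\big)^{1/2}\leq\sum_d\theta_d\big(\sqrt{R_{s,d}}+\sqrt{P_{s,d}}\big).$$
Together with (\ref{eq:P}) and (\ref{eq:R}), this gives
\begin{equation}\label{eq:eta}
\Big(\sum_{s\geq0}4^s\eta_s^2\Big)^{1/2}\leq O(\sqrt m)\sum_dd\,\theta_d\ln K_d.
\end{equation}
In particular, $\E_s\Phi\to\Phi$ in $L^2$. By Pinsker's inequality and the independence of the signs, $\E\|\E_s\xi\|^2\leq2\calI_s$.
Since $\E\xi=0$, we get
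$$\E\ip\xi\Phi=\sum_{s\geq0}\E\ip{\E_{s+1}\xi}{\E_{s+1}\Phi-\E_s\Phi}\leq\sum_{s\geq0}\sqrt{2\calI_{s+1}}\;\eta_s
\leq\Big(2\sum_{s\geq0}4^{-s}\calI_{s+1}\Big)^{1/2}\Big(\sum_{s\geq0}4^s\eta_s^2\Big)^{1/2}.$$
The theorem follows from (\ref{eq:info}) and (\ref{eq:eta}).
\end{proof}

\section{Concluding remarks}
The proof also applies to ordinary $k$-CSPs over an alphabet of size $D\geq2$, and gives
$$\E\,|\opt(S)-\opt(V)|\leq O_k\big((\log D)^{3/2}/\sqrt q\big).$$
In part I of the proof of Theorem~\ref{thm:main}, each item now carries a label instead of a position, and a new copy receives the label with the largest gain.
Part III does not change.

In part II, one layer is enough. For a $(k-1)$-set $j$ and a labeling $b$ of $j$, let $w(j,b)$ be the product, over the vertices of $j$,
of half the total weight of their copies that have the label given by $b$. Let $W$ be the set of all nonnegative $w$ with $\sum_bw(j,b)\leq1$ for every $j$.
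In the inner product, average over $j$ and sum over $b$. Put
$$\theta^2=1+(k-1)\ln D,\qquad K=D^k,\qquad\varphi(w)=1+\theta^{-2}\,\E_j\sum_bw(j,b)\ln w(j,b).$$
Let $\theta\,x_{i,a}(j,b)$ be the payoff of $j\cup\{i\}$ under the labels $b$ and $a$, and let it be $0$ if $i\in j$. Then $g_i=\binom m{k-1}\Phi_i$.
The function $\varphi$ takes values in $[0,1]$, condition (b) is immediate, and condition (a) follows from the Cauchy--Schwarz inequality as before.
So Theorem~\ref{thm:max} gives $\E\Delta=O_k(m^{k-1/2}(\log D)^{3/2})$, as required.

We do not know whether the power of $\log D$ is optimal. We have not tried to optimize the dependence on $k$.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
N. Alon, W. Fernandez de la Vega, R. Kannan and M. Karpinski (2003). Random sampling and approximation of MAX-CSPs. \emph{J. Comput. Syst. Sci.} 67.

S. Arora, A. Frieze and H. Kaplan (2002). A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. \emph{Math. Program.} 92.

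A. Asadi, E. Abbe and S. Verd\'u (2018). Chaining mutual information and tightening generalization bounds. \emph{NeurIPS}.

B. Barak, M. Hardt, T. Holenstein and D. Steurer (2011). Subsampling mathematical relaxations and average-case complexity. \emph{SODA}.

X. Bei and W. Wu (2026). The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468.

M. Bender and D. Ron (2002). Testing properties of directed graphs: acyclicity and connectivity. \emph{Random Struct. Algorithms} 20.

M. Charikar, K. Makarychev and Y. Makarychev (2007). On the advantage over random for maximum acyclic subgraph. \emph{FOCS}.

S. Chatterjee (2014). A new perspective on least squares under convex constraint. \emph{Ann. Statist.} 42.

R. Eldan (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} 176.

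D. Foster and A. Rakhlin (2019). $\ell_\infty$ vector contraction for Rademacher complexity. Preprint.

A. Frieze and R. Kannan (1999). Quick approximation to matrices and applications. \emph{Combinatorica} 19.

O. Goldreich, S. Goldwasser and D. Ron (1998). Property testing and its connection to learning and approximation. \emph{J. ACM} 45.

V. Guruswami, J. H{\aa}stad, R. Manokaran, P. Raghavendra and M. Charikar (2011). Beating the random ordering is hard: every ordering CSP is approximation resistant. \emph{SIAM J. Comput.} 40.

R. van Handel (2018). Chaining, interpolation, and convexity. \emph{J. Eur. Math. Soc.} 20.

K. Makarychev (2013). Local search is better than random assignment for bounded occurrence ordering $k$-CSPs. \emph{STACS}.

C. Mathieu and W. Schudy (2008). Yet another algorithm for dense max cut: go greedy. \emph{SODA}.

A. Maurer (2016). A vector-contraction inequality for Rademacher complexities. \emph{ALT}.

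M. Rudelson and R. Vershynin (2007). Sampling from large matrices: an approach through geometric functional analysis. \emph{J. ACM} 54.

M. Talagrand (2014). \emph{Upper and Lower Bounds for Stochastic Processes}. Springer.

I. Zadik (2026). A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. Preprint.
\par\endgroup

\end{document}
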